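\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\PCSP}{PCSP}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\out}{out}
\newcommand{\sB}{\mathbb{B}}
\newcommand{\sC}{\mathbb{C}}
\newcommand{\sI}{\mathbb{I}}
\newcommand{\sM}{\mathbb{M}}
\newcommand{\sS}{\mathbb{S}}
\newcommand{\sT}{\mathbb{T}}
\newcommand{\sW}{\mathbb{W}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\UP}{\mathrm{UP}}
\newcommand{\SUBEXP}{\mathrm{SUBEXP}}
\newcommand{\First}{\mathit{First}}
\newcommand{\Succ}{\mathit{Succ}}
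\newcommand{\Last}{\mathit{Last}}
\newcommand{\Bot}{\mathit{Bot}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\One}{\mathsf{One}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Cl}{\mathsf{Cl}}

\title{On the Failure of Dichotomy for Promise and Embedding Problems over Finitely Bounded Homogeneous Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodirsky and Pinsker conjectured that the constraint satisfaction problem of every first-order reduct of a finitely bounded homogeneous structure is in P or NP-complete. We show that, under standard hardness assumptions, this class of structures has no dichotomy for two closely related problems.

Unless NP is contained in subexponential time, there are such a reduct $\sB$ and a two-element structure $\sT$ for which the promise problem $\PCSP(\sB,\sT)$ is neither in P nor NP-hard, although it has symmetric polymorphisms of all odd arities. Unless UP is contained in subexponential time, there is such a reduct for which it is NP-intermediate to decide whether a finite structure embeds into it. Both results rest on a finitely bounded homogeneous structure in which linear equations of bounded arity simulate stacks of unbounded height. The conjecture itself remains open.
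\end{abstract}

\section{Introduction}

The \emph{constraint satisfaction problem} $\CSP(\sB)$ of a relational structure $\sB$ asks whether a given finite structure has a homomorphism to $\sB$. Feder and Vardi~\cite{FV} conjectured, and Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk} proved, that it is in P or NP-complete whenever $\sB$ is finite. Problems from temporal and spatial reasoning need infinite templates. The \emph{infinite dichotomy conjecture} of Bodirsky and Pinsker~\cite{BPP} predicts the same dichotomy for all first-order reducts of finitely bounded homogeneous structures. It comes with an algebraic criterion, according to which polymorphisms satisfying non-trivial identities always lead to a polynomial-time algorithm~\cite{BartoPinsker}.

The evidence consists of classifications over particular structures and of general theorems that bound the resources an algorithm needs. For example, Wrona~\cite{Wrona} showed that for expansions of liberal binary cores with bounded strict width, the amount of local consistency needed depends only on the size of the forbidden substructures. See~\cite{MNPW,NPW} for later results of this kind.

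Such theorems suggest that a finitely bounded homogeneous structure is too weak to hide a long computation. The usual way to refute a dichotomy is to force the input to contain an intact computation table. Amalgamation appears to rule this out, since it allows one to cut a table into pieces and to glue copies of the pieces together in other ways.

In this paper we show that intact computations can be forced nevertheless. As a consequence, problems of intermediate complexity appear over the very structures that the conjecture is about.

\subsection{Results}

By a \emph{reduct} we mean a first-order reduct, with finite signature, of a countable finitely bounded homogeneous structure. We consider two problems.

\paragraph{Promise Problems.} Suppose that $\sB$ has a homomorphism to $\sT$, written $\sB\to\sT$. In $\PCSP(\sB,\sT)$ one is given a finite structure $\sI$, and has to accept if $\sI\to\sB$ and reject if $\sI\not\to\sT$. Thus $\CSP(\sB)$ is $\PCSP(\sB,\sB)$. Every finite structure is a reduct. Promise problems over reducts are therefore the common generalization of the problems in the infinite dichotomy conjecture and of finite promise CSPs~\cite{BBKO}, for which dichotomy is also open.

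\paragraph{Embedding Problems.} The problem $\Emb(\sB)$ asks whether a given finite structure embeds into $\sB$. It is the CSP of the expansion of $\sB$ by $\neq$ and by the complements of its relations, restricted to instances that specify every atomic formula. It is in NP for every reduct, and in P if $\sB$ is itself finitely bounded.

\paragraph{The Main Results.} Below, $m$ is the length of the input to $L$. \emph{Quasi-polynomial} time means time $2^{O(\log^c N)}$ on inputs of size $N$, for some constant $c$. The class UP consists of the languages of nondeterministic polynomial-time machines that have at most one accepting run on each input.

\begin{theorem}\label{thm:promise}
Let $L\in\NP$ and $\delta>0$. There are a reduct $\sB$ and a structure $\sT$ with domain $\{0,1\}$ such that all of the following hold:
\begin{enumerate}
\item $L$ has a many-one reduction to $\PCSP(\sB,\sT)$ running in time $2^{O(m^\delta)}$,
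\item $\PCSP(\sB,\sT)$ is solvable in quasi-polynomial time,
\item for every odd $j$ there is a homomorphism $\sB^j\to\sT$ that is invariant under all permutations of its arguments.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:emb}
Let $L\in\UP$ and $\delta>0$. There is a reduct $\sB$ such that $L$ has a many-one reduction to $\Emb(\sB)$ running in time $2^{O(m^\delta)}$, and $\Emb(\sB)$ is solvable in quasi-polynomial time.
\end{theorem}

Both theorems are unconditional. To draw consequences, let $\SUBEXP$ be the intersection of the classes $\mathrm{DTIME}(2^{m^\delta})$ over all $\delta>0$. The Exponential Time Hypothesis implies $\NP\not\subseteq\SUBEXP$. We have $\UP\not\subseteq\SUBEXP$ if, for some $\delta>0$, integers with $m$ bits cannot be factored in time $2^{m^\delta}$.

\begin{corollary}\label{cor:main}
If $\NP\not\subseteq\SUBEXP$, then there are infinitely many problems $\PCSP(\sB,\sT)$, with $\sB$ a reduct and $|T|=2$, that are neither in P nor NP-hard and are pairwise inequivalent under polynomial-time reductions. If $\UP\not\subseteq\SUBEXP$, then the same holds for the problems $\Emb(\sB)$.
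\end{corollary}

For finite templates, symmetric polymorphisms of arbitrarily large arities put the promise problem in P~\cite{BGWZ}. Item~3 of Theorem~\ref{thm:promise} shows that, unless $\NP\subseteq\SUBEXP$, this algebraic criterion fails over reducts as well.

We stress that we do not refute the infinite dichotomy conjecture, and that we do not derive Corollary~\ref{cor:main} from $\mathrm{P}\neq\NP$ alone. The corollary does show that a proof of the conjecture cannot go through a dichotomy for either of the two neighbouring problems, unless the assumptions above fail.

The two proofs share one construction. A tuple of bounded length in an $\omega$-categorical structure cannot store an arbitrarily long list of elements. We show that
\begin{itemize}
\item a list of $n$ elements can be stored in a formal sum of $4^n$ triples, in such a way that appending an element is expressed by linear equations with five terms (Section~\ref{sect:lists}), and
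\item such equations follow the runs of a stack machine, and decode to genuine runs however their copies are glued together (Section~\ref{sect:machines}).
\end{itemize}
A structure of size $N$ stores only lists of length $O(\log N)$, which is the source of the quasi-polynomial algorithms. Theorems~\ref{thm:promise} and~\ref{thm:emb} are proved in Sections~\ref{sect:promise} and~\ref{sect:emb}.

\subsection{Related Work}

Feder and Vardi~\cite{FV} showed that several syntactic subclasses of NP have no dichotomy, by encoding computation tables. Bodirsky and Grohe~\cite{BG} constructed $\omega$-categorical CSPs that are coNP-intermediate. Further hard $\omega$-categorical CSPs appear in~\cite{GJKMP,GPR,BBHS}, and the last of these papers also obtains its lower bounds from the embedding problem. These constructions use $\omega$-categorical structures beyond the scope of the conjecture. Connections between promise problems and the conjecture were developed by Mottet~\cite{Mottet}. We know of no earlier problem of intermediate complexity, of either of our two kinds, over reducts.

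Our starting point is the finitely bounded homogeneous structure without a precompact Ramsey expansion found by Bodirsky, Hubi\v{c}ka and Kone\v{c}n\'y~\cite{BHK}. It consists of two binary trees that read a common chain of levels in opposite directions. We take from~\cite{BHK} this arrangement, the extension and amalgamation arguments in Lemmas~\ref{lem:coding} and~\ref{lem:amalg}, and the cancellation of an inner product over two pairs of leaves. We use triples as levels, and reverse their order only within blocks, so that the cancellation can be iterated.

The example of~\cite{BHK} also underlies the recent refutation of Thomas' conjecture~\cite{Thomas}. We do not use that paper. Its encoding may overlap with Section~\ref{sect:lists}, and our claim of novelty concerns the complexity results. The elimination order in Section~\ref{sect:emb} is borrowed from the greedy algorithm for and/or precedence constraints, see~\cite{BK}.

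\section{Preliminaries}

We write $[n]$ for $\{1,\dots,n\}$, $D^*$ for the set of words over $D$, and $\epsilon$ for the empty word.

\subsection{Structures under consideration}

A structure is \emph{homogeneous} if every isomorphism between finitely generated substructures extends to an automorphism. A structure with finite relational signature is \emph{finitely bounded} if there is a number $b$ such that a finite structure embeds into it whenever all its substructures with at most $b$ elements do. A \emph{first-order reduct} of a structure has the same domain, and its relations are first-order definable in that structure. We use Fra\"{\i}ss\'e's theorem in the version that allows function symbols~\cite[Section~7.1]{Hodges}.

\subsection{Formal sums}

We write $\F[S]$ for the space of finite formal sums of elements of $S$ over the two-element field. Every function with values in a vector space over $\F$ is extended multilinearly to formal sums, under the same name. In particular, for $z\in\F[D^*]$ and $d\in D$, the sum $zd$ arises by appending $d$ to every word of $z$.

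\subsection{Word structures}

From now on fix $L\in\NP$, $\delta>0$, and an integer $k>1/\delta$. A \emph{word structure} has the form $([n];<,\First,\Succ,\Last,P)$. Here $\First=\{1\}$, $\Last=\{n\}$, $\Succ$ is the successor relation, and $P\subseteq[n]^k$ is arbitrary. The \emph{table} of a relation on $[n]$ lists its truth values in lexicographic order.

For an input $w$ of length $m$, let $n\ge2$ be least with $n^k>m$. Let $\sW_w$ be the word structure on $[n]$ in which the table of $P$ is $w10\cdots0$. Note that $n=O(m^\delta)$.

\begin{proposition}[Fagin~\cite{Fagin}, see {\cite[Chapter~7]{Immerman}}]\label{prop:fagin}
There are a finite relational signature $\sigma$, all of whose symbols have the same arity $k'$, and a quantifier-free formula $\theta(v_1,\dots,v_r)$ with the following properties. Call an expansion of a word structure by relations for $\sigma$ a \emph{witness} if it satisfies $\forall\bar v\,\theta$. Then $\sW_w$ has a witness if and only if $w\in L$. If $L\in\UP$, then no word structure has two witnesses.
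\end{proposition}

This is the usual tableau construction. The relations of $\sigma$ record the content of every tape cell at every time, together with the transition taken, so witnesses correspond bijectively to accepting runs. The successor relation makes the first-order part universal. One further conjunct excludes $n=1$.

\section{Lists in Two Trees}\label{sect:lists}

In this section we define the structures over which we work, and show how they store lists.

\subsection{Scaffolds}

For a linearly ordered set $D$, we call the elements of $D^3$ \emph{levels} and order them in two ways. The order $<_1$ is lexicographic. The order $<_2$ also compares first coordinates first, but it is the reverse of $<_1$ among levels with the same first coordinate.

\begin{definition}
A \emph{scaffold} consists of a linearly ordered set $D$ of \emph{data}, two sets $X_1,X_2$ of \emph{leaves}, and symmetric functions $\lambda_1,\lambda_2$. The three sets are disjoint. The function $\lambda_i$ assigns to every pair of distinct leaves in $X_i$ a level, their \emph{split}, subject to the following axiom.
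\begin{itemize}
\item[\rm(T)] Among the three splits of three distinct leaves in $X_i$, the $<_i$-least one occurs exactly twice.
\end{itemize}
A scaffold may carry finitely many further relations.
\end{definition}

Formally, each $\lambda_i$ is a triple of binary functions, which return their first argument where no split is defined. Thus a subset generates the subscaffold consisting of itself and the coordinates of its splits.

A \emph{coding} assigns to every leaf $x$ a finite set $\hat x$ of levels such that, for distinct $x,x'\in X_i$, the split $\lambda_i(x,x')$ is the $<_i$-least element of the symmetric difference $\hat x\mathbin{\triangle}\hat x'$. Conversely, this formula defines splits satisfying (T) on any family of distinct finite sets. Indeed, the least level on which three sets do not all agree separates one of them from the other two.

\begin{lemma}\label{lem:coding}
\begin{enumerate}
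\item Every finite scaffold has a coding, computable in polynomial time, with $|\hat x|\le\log_2|X_i|$ for all $x\in X_i$. We call such a coding \emph{light}.
\item A coding of a finite subset of $X_i$ extends to any further leaf. In particular, every countable scaffold has a coding.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first item we use induction, and put only splits into the codes. A single leaf gets the empty set. Otherwise let $\ell$ be the $<_i$-least split in $X_i$. By (T), being equal or having a split other than $\ell$ is an equivalence relation with exactly two classes. Code both classes, and add $\ell$ to all codes in a class of size at most $|X_i|/2$.

For the second item let $C\neq\emptyset$ be coded and $x\notin C$. Choose $c\in C$ with $\ell=\lambda_i(x,c)$ as $<_i$-large as possible, and put $\hat x=\hat c\mathbin{\triangle}\{\ell\}$. Let $c'\in C\setminus\{c\}$. If $\lambda_i(c,c')=\ell$, then (T) gives $\lambda_i(x,c')>_i\ell$, contrary to the choice of $c$. Hence the least element of $\hat x\mathbin{\triangle}\hat c'$ is the smaller of the distinct levels $\ell$ and $\lambda_i(c,c')$. By (T) this is $\lambda_i(x,c')$.
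\end{proof}

\begin{lemma}\label{lem:amalg}
Let $\sS_1,\sS_2$ be finite scaffolds that intersect in a common subscaffold $\sS_0$. Then both are subscaffolds of a finite scaffold in which each of the further relations is the union of its interpretations in $\sS_1$ and $\sS_2$.
\end{lemma}

\begin{proof}
Extend the two orders to a linear order on all the data, and add a new largest element $\infty$. Code $\sS_0$, and extend this coding to $\sS_1$ and to $\sS_2$ separately. Add the level $(\infty,\infty,\infty)$ to the code of every leaf of $\sS_2$ outside $\sS_0$. In both orders this level is larger than all other levels used, so the splits within $\sS_2$ do not change. The codes of the leaves in each $X_i$ are now distinct, and we define all splits from them.
\end{proof}

Call a class of finite scaffolds \emph{admissible} if it is defined by a universal sentence and has the amalgamation property. We allow the empty scaffold, so such a class has a Fra\"{\i}ss\'e limit. By Lemma~\ref{lem:amalg}, the class of all finite scaffolds in a given signature is admissible. The next lemma removes the function symbols.

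\begin{lemma}\label{lem:flat}
Let $\sM$ be the limit of an admissible class, let $d\ge1$, and let $m_0$ be sufficiently large. Let $\sM^{[d]}$ be the structure on $M^d$ that has one relation for each orbit of $m_0$-tuples under $\Aut(\sM)$. Then $\sM^{[d]}$ is finitely bounded and homogeneous, and it defines every $\Aut(\sM)$-invariant relation on $M^d$. One can decide in polynomial time whether a finite structure embeds into $\sM^{[d]}$, and if so compute the scaffold generated by its image.
\end{lemma}

\begin{proof}
Tuples of a fixed length generate scaffolds of bounded size, so there are finitely many orbits. Let $m_0/2$ exceed $4$, all arities, and the number of variables in the universal sentence, which we take to include the scaffold axioms.

Let $\sC$ be a finite structure all of whose substructures with at most $m_0$ elements embed into $\sM^{[d]}$. A \emph{term} is a formal coordinate of an element of $C$, or a formal coordinate of the split of two such coordinates. It involves at most two elements of $C$. Any two embeddings of a set $C_0\subseteq C$ with $|C_0|\le m_0$ differ by an automorphism of $\sM$. They therefore agree on which terms over $C_0$ are defined, which are equal, and which relations hold among them. These answers do not change when $C_0$ is enlarged.

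Equality of terms is an equivalence relation, it is compatible with all relations and functions, and the quotient satisfies the universal sentence. Indeed, every instance of these three assertions involves at most $m_0$ elements of $C$, and so can be checked in $\sM$. Embed the quotient into $\sM$. By homogeneity, the resulting map $C\to M^d$ sends every $m_0$-tuple into the prescribed orbit, so it is an embedding. This proves finite boundedness and the algorithmic claim.

If $\sC$ is a substructure of $\sM^{[d]}$, then the quotient is the scaffold that it generates. Hence every isomorphism between finite substructures of $\sM^{[d]}$ is induced by an automorphism of $\sM$. This gives homogeneity, and shows that invariant relations have quantifier-free definitions.
\end{proof}

\subsection{Shares and Pushes}

From now on every scaffold carries on $D$ a unary relation $\Bot$, as well as relations $\First$, $\Succ$, $\Last$ and $P$. No axioms are imposed on them.

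\begin{definition}
A \emph{share} is a triple $(a,x,y)\in D\times X_1\times X_2$. It is \emph{empty} if $a\in\Bot$. A \emph{push of $d\in D$ onto the share $(b,x,y)$} is a quadruple of shares
\[
(a,x,y),\quad(a,x',y),\quad(a,x,y'),\quad(a,x',y')
\]
such that $b<a$, $a\notin\Bot$, $x\neq x'$, $y\neq y'$, and $\lambda_1(x,x')=\lambda_2(y,y')=(a,b,d)$.
\end{definition}

The following proposition is the key to the paper. The map it provides depends on the coding, and is not definable in the scaffold.

\begin{proposition}\label{prop:phi}
For every coding of a scaffold there is a map $\Phi$ from shares to $\F[D^*]$ such that all of the following hold:
\begin{enumerate}
\item $\Phi(s)=\epsilon$ if $s$ is empty,
\item $\Phi(s_1)+\Phi(s_2)+\Phi(s_3)+\Phi(s_4)=\Phi(s)d$ if $s_1,\dots,s_4$ is a push of $d$ onto $s$,
\item $\Phi(a,x,y)$ is a sum of at most $2^{|\hat x|}$ words, each of length at most $|\hat x|$.
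\end{enumerate}
For a light coding of a finite scaffold, $\Phi$ is computable in polynomial time.
\end{proposition}

\begin{proof}
Consider all $n\ge0$, $a_0<\dots<a_n=a$ and $d_1,\dots,d_n\in D$ such that $a_0$ is the only $a_j$ in $\Bot$, and $(a_j,a_{j-1},d_j)\in\hat x\cap\hat y$ for all $j\in[n]$. Let $\Phi(a,x,y)$ be the sum of the words $d_1\cdots d_n$ over these choices. Different choices use different subsets of $\hat x$. This gives Item~3 and the algorithmic claim. Item~1 is immediate.

For $a\notin\Bot$ we have
\[
\Phi(a,x,y)=\sum_{j=(a,b',d'),\ b'<a}x_j\,y_j\,\Phi(b',x,y)d',
\]
where $x_j,y_j\in\F$ indicate whether $j\in\hat x$ and $j\in\hat y$. Consider a push as in the definition, and let $\ell=(a,b,d)$. For $b'<a$, the sum $\Phi(b',x,y)$ depends only on levels whose first coordinate is less than $a$. These precede $\ell$ in both orders, so replacing $x$ by $x'$ or $y$ by $y'$ does not change it. The left-hand side of Item~2 is therefore
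\[
\sum_{j=(a,b',d'),\ b'<a}(x_j+x'_j)(y_j+y'_j)\,\Phi(b',x,y)d'.
\]
The first factor vanishes if $j<_1\ell$, and the second if $j<_2\ell$. Since $j$ and $\ell$ have the same first coordinate, one of these holds whenever $j\neq\ell$. For $j=\ell$ both factors are $1$, and we are left with $\Phi(b,x,y)d$.
\end{proof}

In the opposite direction, words can be turned into sums of shares. Let $U\subseteq D^*$ be non-empty and closed under prefixes. A \emph{naming} of $U$ is a map $\nu$ from $U$ to sums of shares with two properties. First, $\nu(\epsilon)$ is a single empty share. Second, for $ud\in U$, the sum $\nu(ud)$ arises from $\nu(u)$ by replacing every share $s$ with the sum of a push of $d$ onto $s$.

\begin{lemma}\label{lem:naming}
Given a word structure $\sW$ on $[n]$ and a finite, non-empty, prefix-closed set $U\subseteq[n]^*$, one can construct a finite scaffold that contains $\sW$ among its data and has a naming of $U$. The time needed is polynomial in $n$ and $\sum_{u\in U}4^{|u|}$.
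\end{lemma}

\begin{proof}
Add to $\sW$ one element in $\Bot$, and one leaf of each kind with the empty code. This gives an empty share. Whenever a push of $d$ onto $(b,x,y)$ is needed, add a new largest element $a$ to the data, and new leaves with the codes $\hat x\cup\{(a,b,d)\}$ and $\hat y\cup\{(a,b,d)\}$. Define all splits from the codes.
\end{proof}

\section{Stack Machines}\label{sect:machines}

We now use shares in place of the stacks of a machine.

\subsection{Steps and Lifted Steps}

A \emph{machine} has $p$ stacks and finitely many control states, each with a fixed number of registers. It has finitely many \emph{transitions} of the form
\[
(q;u_1,\dots,\omega,\dots,u_p;\bar v)\ \longrightarrow\ (q';u_1,\dots,\omega',\dots,u_p;\bar v')\qquad\text{if }\gamma.
\]
The $u_j$ are distinct word variables, and $\bar v,\bar v'$ are tuples of data variables. The pair $(\omega,\omega')$ is one of $(u,u)$, $(uv,u)$, $(u,uv)$ and $(\epsilon,\epsilon)$, for a further word variable $u$ and a data variable $v$. The \emph{guard} $\gamma$ is a quantifier-free formula in the displayed data variables. It may use the symbols of word structures, and an $r$-ary symbol $H$ that occurs only positively. A transition with $(\omega,\omega')=(u,u)$ may \emph{emit} a fixed bit. All other transitions are \emph{silent}.

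Fix a scaffold and a relation $H\subseteq D^r$. A \emph{configuration} consists of a control state, $p$ words over $D$, and data for the registers. A \emph{step} is a pair of configurations obtained from a transition by substituting values that satisfy the guard. Our machines are deterministic, that is, at most one step starts at each configuration. One control state has no registers and no transitions. With empty stacks it forms the \emph{halting configuration}, and a run \emph{halts} if it reaches this configuration. A run may also get stuck elsewhere.

A \emph{token} is defined like a configuration, but with shares in place of words. It is \emph{halting} if it has the halting control state and all its shares are empty. A \emph{lifted step} is obtained from a transition as follows. Substitute data satisfying the guard, and a share for every word variable. Replace $\epsilon$ by an empty share, and $uv$ by the sum of a push of $v$ onto the share chosen for $u$. The result is a pair $(\alpha,\alpha')$, where each entry is a token or a sum of four tokens.

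Applied to each stack and expanded multilinearly, $\Phi$ maps tokens to sums of configurations. In the same way, a naming $\nu$ of $U$ maps configurations whose words lie in $U$ to sums of tokens.

\begin{lemma}\label{lem:lift}
\begin{enumerate}
\item If $(\alpha,\alpha')$ is a lifted step, then $(\Phi\alpha,\Phi\alpha')$ is a sum of steps of the same transition.
\item If $(\kappa,\kappa')$ is a step whose words lie in $U$, then $(\nu\kappa,\nu\kappa')$ is a sum of lifted steps of the same transition.
\end{enumerate}
\end{lemma}

\begin{proof}
Every word variable occurs exactly once on each side of a transition. For the first item, substitute for each word variable a word from the $\Phi$-image of its share, and sum the resulting steps over all choices. By Items~1 and~2 of Proposition~\ref{prop:phi}, the sum is $(\Phi\alpha,\Phi\alpha')$. For the second item, substitute for each word variable a share from the $\nu$-image of its value, use the empty share and the pushes of the naming, and sum over all choices.
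\end{proof}

\subsection{The Checker}

Our machines start with a word $u$ on the first stack and the other stacks empty. They are built from a fixed number of possibly nested \emph{loops} over the letters of $u$, and they finish by emptying all stacks and halting.

To perform a loop, the machine moves $u$ to an auxiliary stack and back. During one of the two passes it also copies the letters to a stack reserved for this loop. It then pops that stack until it is empty, and executes the body of the loop once for each letter. The choice of the pass decides whether $u$ is read forwards or backwards.

\begin{observation}\label{obs:time}
The run of such a machine from an arbitrary configuration with $h$ letters on its stacks has length polynomial in $h$. In a run from a starting configuration, no stack holds more than $|u|$ letters.
\end{observation}

\begin{proof}
The first stack and the auxiliary stack together never hold more than $h+1$ letters. The stack of a loop is not touched by the body, and it is emptied before the loop is entered again. Hence every execution of a loop runs its body $O(h+1)$ times, and the nesting depth is fixed. The second claim is clear from the description.
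\end{proof}

\begin{definition}
A word $u=d_1\cdots d_n$ is \emph{accepted for} $e\in D^r$ if all of the following hold:
\begin{itemize}
\item $n\ge1$, and $i\mapsto d_i$ is an embedding of a word structure, denoted by $\sW(u)$, into the data,
\item every entry of $e$ is a letter of $u$,
\item $H$ contains every $r$-tuple of letters of $u$.
\end{itemize}
\end{definition}

The \emph{checker} is a routine that holds $e$ in its registers and gets stuck unless $u$ is accepted for $e$. One loop, which remembers the previous letter, tests $n\ge1$, $\First(d_1)$, $\Last(d_n)$, $d_i<d_{i+1}$ and $\Succ(d_i,d_{i+1})$. Three nested loops exclude all other instances of these relations by testing
\[
\Succ(a,b)\Rightarrow a<b,\qquad a<b<c\Rightarrow\neg\Succ(a,c),
\]
\[
a<b\Rightarrow\neg\Last(a)\wedge\neg\First(b).
\]
Further loops search for the entries of $e$, and $r$ nested loops test $H$. Since a failed test leaves the machine stuck, $H$ occurs only positively. The following is immediate from the definitions.

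\begin{observation}\label{obs:witness}
Suppose that $\sigma$ is interpreted on $D$ so that $\theta$ holds on every tuple in $H$. If $u$ is accepted for some $e$, then the relations of $\sigma$ on the letters of $u$ form a witness for $\sW(u)$.
\end{observation}

\section{Promise Problems of Intermediate Complexity}\label{sect:promise}

In this section we prove Theorem~\ref{thm:promise}. The template $\sB$ will contain relations for $\sigma$ that vouch for every word structure passing the checker. The template $\sT$ will see only a system of Boolean equations whose unknowns are indexed by tokens.

\subsection{The Templates}

Let $A_1,\dots,A_g$ be the $\sigma$-atoms of $\theta$. We may assume $g\ge1$. In a word structure $\sW$ on $[n]$, call $\bar b\in\{0,1\}^g$ \emph{forbidden at} $e\in[n]^r$ if $\theta(e)$ becomes false when each $A_j$ is replaced by the truth value $b_j$. For fixed $\bar b$ this is a quantifier-free property of $e$. An expansion of $\sW$ is a witness exactly if the values of $A_1(e),\dots,A_g(e)$ never form a tuple forbidden at $e$.

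The \emph{label} of an atom $R(\bar\imath)$ over $\sW$, where $R\in\sigma$ and $\bar\imath\in[n]^{k'}$, is the following bit string: the table of $P$, then the table of $\{\bar\imath\}$, then a code for $R$ of fixed length. A label determines $\sW$ and the atom, and its length depends only on $n$.

We use one machine with two kinds of starting states. We describe its behaviour on words $u$ for which $\sW(u)$ is defined, identifying letters with their positions.
\begin{itemize}
\item In state $q_{R,b}$, with $\bar\imath$ in the registers, it emits the bit $b$ and passes to a state $q_R$. It then emits the label of $R(\bar\imath)$ from right to left, and halts.
\item In state $q_{\bar b}$, with $e$ in the registers, it runs the checker, and gets stuck unless $\bar b$ is forbidden at $e$. Let $y_j$ be the label of $A_j(e)$ followed by $b_j$. The machine emits the first bits of $y_1,\dots,y_g$, then their second bits, and so on, and halts.
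\end{itemize}
Tables are emitted by nested loops, so Observation~\ref{obs:time} applies. A token is \emph{marked} if its control state is some $q_{\bar b}$ and all its shares except possibly the first are empty. We write $t\xrightarrow{b}t'$ for a lifted step that emits $b$.

A \emph{cell} is a formal expression $\One(t)$, $\Val(t)$ or $\Cl(t_0,\dots,t_g)$, where the arguments are tokens. We regard cells as Boolean unknowns, and consider the following equations, in which $t_\bot$ is a halting token.
\begin{enumerate}
\item[(R1)] $F(\dots,\alpha,\dots)=F(\dots,\alpha',\dots)$, where $(\alpha,\alpha')$ is a silent lifted step, $F$ is one of the three symbols, and the other arguments are the same tokens on both sides. Sums are expanded.
\item[(R2)] $\One(t_\bot)=1$, and $\One(t)=\One(t')$ if $t\xrightarrow{b}t'$.
\item[(R3)] $\Val(t_0)+\Val(t_1)=\One(t')$ if $t_0\xrightarrow{0}t'$ and $t_1\xrightarrow{1}t'$.
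\item[(R4)] $\Cl(t,t_1',t_2,\dots,t_g)=\Cl(t',t_2,\dots,t_g,t_1)$ if $t\xrightarrow{b}t'$ and $t_1\xrightarrow{b}t_1'$.
\item[(R5)] $\Cl(t_\bot,t_1,\dots,t_g)=\Val(t_1)\cdots\Val(t_g)$.
\item[(R6)] $\Cl(t,t_\bot,\dots,t_\bot)=0$ if $t$ is marked.
\end{enumerate}
Fixing the transitions, the symbol and the argument position involved, we obtain finitely many schemes of equations. We introduce one relation symbol for each scheme. In the structure $\sB(\sS,H)$, whose domain is the set of cells over the scaffold $\sS$, it denotes the tuples of cells that occur in the equations of this scheme. In the structure $\sT$ on $\{0,1\}$, it denotes the set of solutions of the equation. Thus a homomorphism $\sB(\sS,H)\to\sT$ is a solution of (R1)--(R6).

Let $\sM$ be the limit of all finite scaffolds whose data also carry relations for $\sigma$. Let $\sB_0=\sB(\sM,H)$, where $H$ is the relation defined by $\theta$.

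\begin{observation}\label{obs:reduct}
The structure $\sB_0$ is homomorphically equivalent to a reduct $\sB$.
\end{observation}

\begin{proof}
A cell consists of a tag from a finite set and a tuple over $M$ of bounded length. For large $d$, let a tuple in $M^d$ represent a cell by listing its elements in the first coordinates, and by coding the tag in the pattern of membership in $D$ of the last coordinates. Pull the relations of $\sB_0$ back to $M^d$, leaving isolated the tuples that represent no cell. The resulting structure $\sB$ is homomorphically equivalent to $\sB_0$. Its relations are invariant under $\Aut(\sM)$, so it is a reduct by Lemma~\ref{lem:flat}.
\end{proof}

\subsection{The Algorithm}

We first define functions on bit strings. If $y$ is the label of an atom over a word structure that has a witness, let $\mathrm{val}(y)$ be the value of this atom in the lexicographically first witness. For all other $y$ let $\mathrm{val}(y)=0$. Put $\One^*(y)=1$ for all $y$. Put $\Val^*(\epsilon)=0$, and $\Val^*(yb)=1$ exactly if $\mathrm{val}(y)=b$. Finally, put
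\begin{align*}
\Cl^*(\epsilon,y_1,\dots,y_g)&=\Val^*(y_1)\cdots\Val^*(y_g),\\
\Cl^*(zb,y_1,\dots,y_g)&=\Cl^*(z,y_2,\dots,y_g,y_1b).
\end{align*}
On strings of length at most $h$, these functions are computable in time $2^{h^{O(1)}}$.

Consider the following conditions on an assignment $\Psi$ of vectors in $\F[\{0,1\}^*]$ to tokens.
\begin{enumerate}
\item[(V1)] $\Psi(\alpha)=\Psi(\alpha')$ for a silent lifted step $(\alpha,\alpha')$.
\item[(V2)] $\Psi(t)=\Psi(t')b$ if $t\xrightarrow{b}t'$.
\item[(V3)] $\Psi(t)=\epsilon$ if $t$ is halting.
\item[(V4)] $\Cl^*(\Psi(t),\epsilon,\dots,\epsilon)=0$ if $t$ is marked.
\end{enumerate}
The point of the construction is that all four conditions are affine in $\Psi$, although (R5) is not linear.

\begin{observation}\label{obs:values}
Take one of the equations (R1)--(R6), and assign vectors to its arguments, one for each token variable of the scheme. Suppose that they satisfy those of the conditions (V1)--(V4) that correspond to the premises of the scheme. Then the equation holds when each symbol $F$ is read as $F^*$.
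\end{observation}

\begin{proof}
For (R1) this is linearity of $F^*$ in each argument, and for (R6) it is (V3) and (V4). The remaining equations become
\[
\One^*(\epsilon)=1,\qquad\One^*(yb)=\One^*(y),\qquad\Val^*(y0)+\Val^*(y1)=\One^*(y)
\]
and the two defining identities of $\Cl^*$. These hold for strings. Each variable occurs exactly once in each monomial, so they hold for sums of strings as well.
\end{proof}

For a configuration $\kappa$, let $\out(\kappa)$ be the reversal of the string emitted on the run from $\kappa$ if this run halts, and the zero vector otherwise.

\begin{lemma}\label{lem:psi}
Let $\sS$ be a subscaffold of $\sM$ with a coding, and let $H$ be defined by $\theta$. Then $\Psi=\out\circ\,\Phi$ satisfies (V1)--(V4) on the tokens over $\sS$.
\end{lemma}

\begin{proof}
By determinism, $\out(\kappa)=\out(\kappa')$ for every silent step, and $\out(\kappa)=\out(\kappa')b$ for every step emitting $b$. Lemma~\ref{lem:lift} gives (V1) and (V2). The $\Phi$-image of a halting token is the halting configuration, which gives (V3).

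The $\Phi$-image of a marked token is a sum of configurations $\kappa=(q_{\bar b};u,\epsilon,\dots,\epsilon;e)$. Those whose run does not halt contribute zero. If the run halts, then $u$ is accepted for $e$, and $\bar b$ is forbidden at $e$. By Observation~\ref{obs:witness}, $\sW(u)$ has a witness. The recursion for $\Cl^*$ distributes the emitted bits in turn to its last $g$ arguments, so
\[
\Cl^*(\out(\kappa),\epsilon,\dots,\epsilon)=\Val^*(y_1)\cdots\Val^*(y_g).
\]
This product is zero, because the first witness for $\sW(u)$ does not realize the forbidden tuple $\bar b$ at $e$.
\end{proof}

\begin{proposition}\label{prop:upper}
For every odd $j$ there is a symmetric homomorphism $\sB_0^j\to\sT$. The problem $\PCSP(\sB_0,\sT)$ is solvable in quasi-polynomial time.
\end{proposition}

\begin{proof}
Fix a coding of $\sM$, and let $\Psi$ be as in Lemma~\ref{lem:psi}. Given $j$ cells with the same symbol $F$, add the $\Psi$-images of their arguments position by position, and apply $F^*$. Map all other $j$-tuples to $0$. Affine conditions over $\F$ are preserved by sums of odd length, so this symmetric map is a homomorphism by Observation~\ref{obs:values}. The case $j=1$ shows that $\sB_0\to\sT$.

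Now let $\sI$ be an instance of size $N$. We ignore elements that occur in no constraint. Every occurrence of an element in a constraint prescribes for it one of the symbols $\One$, $\Val$ and $\Cl$. If two prescriptions differ, we reject.

Otherwise, for every element and every argument position of its symbol, introduce an unknown vector supported on strings of length at most $h$, where $h$ is fixed below. For every constraint, equate the unknowns that stand for the same token variable of its scheme, and impose the conditions (V1)--(V4) corresponding to its premises. This is a system of linear equations over $\F$. We accept if and only if it has a solution.

A solution yields a homomorphism $\sI\to\sT$ by Observation~\ref{obs:values}. Conversely, suppose that $\sI\to\sB_0$. The constraints are then witnessed by $O(N)$ elements of $\sM$, which generate a finite subscaffold with $O(N)$ leaves. Choose a light coding of it. By Proposition~\ref{prop:phi}, the $\Phi$-images of its tokens involve only configurations with $O(\log N)$ letters. By Observation~\ref{obs:time}, their outputs have length at most $h=c(1+\log N)^c$, for a constant $c$ that depends only on the machine. With this choice of $h$, Lemma~\ref{lem:psi} provides a solution.

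The system can be set up and solved in time $N^{O(1)}2^{h^{O(1)}}$.
\end{proof}

\subsection{The Reduction}

\begin{proposition}\label{prop:lower}
The language $L$ reduces to $\PCSP(\sB_0,\sT)$ in time $2^{O(m^\delta)}$.
\end{proposition}

\begin{proof}
Let $w$ be an input, let $[n]$ be the domain of $\sW_w$, and put $H=[n]^r$. Consider the runs on the word $12\cdots n$ from the states $q_{R,b}$, for all $\bar\imath$, and from the states $q_{\bar b}$, for all $e$ at which $\bar b$ is forbidden. There are polynomially many in $n$, and they all halt after polynomially many steps. Let $U$ consist of the prefixes of the words occurring in them. Lemma~\ref{lem:naming} gives a scaffold $\sS_w$ with a naming $\nu$ of $U$. We output $\sI_w=\sB(\sS_w,[n]^r)$. This takes time $2^{O(n)}$.

If $w\in L$, expand $\sS_w$ by a witness for $\sW_w$ and embed it into $\sM$. The embedding maps $[n]^r$ into the relation defined by $\theta$. Guards are positive in $H$, so the embedding induces a homomorphism $\sI_w\to\sB_0$.

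Suppose now that $\sI_w\to\sT$, and fix a solution of (R1)--(R6). For configurations on the chosen runs, write $\One(\kappa)$ for the value of $\One(\nu\kappa)$, and similarly for $\Val$ and $\Cl$. By the second item of Lemma~\ref{lem:lift}, summing the equations over the tokens involved shows that (R1)--(R6) also hold with these configurations and their steps in place of tokens and lifted steps. For (R3) we need this only for the two steps from $q_{R,0}$ and $q_{R,1}$ to $q_R$, which change nothing but the control state.

By (R1) and (R2), $\One(\kappa)=1$ along all the runs. For an atom $A$ and a bit $b$, let $\kappa(A,b)$ be the corresponding starting configuration. By (R3) there is exactly one $b$ with $\Val(\kappa(A,b))=1$. We give $A$ this truth value.

Let $\bar b$ be forbidden at $e$, let $\zeta$ be the starting configuration for $q_{\bar b}$ and $e$, and put $\kappa_j=\kappa(A_j(e),b_j)$. Write $\kappa_\bot$ for the halting configuration. By (R6), $\Cl(\zeta,\kappa_\bot,\dots,\kappa_\bot)=0$. Move the first argument forwards along its run, and the other arguments backwards along the runs from $\kappa_1,\dots,\kappa_g$. Silent steps do not change the value, by (R1). The run from $\kappa_j$ emits $y_j$ from right to left. So whenever the run from $\zeta$ emits the next bit of $y_j$, the next emitting step backwards on the run from $\kappa_j$ emits the same bit. We take these two steps together by (R4), which also rotates the run from $\kappa_j$ to the last position. At the end, (R5) gives
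\[
0=\Cl(\kappa_\bot,\kappa_1,\dots,\kappa_g)=\Val(\kappa_1)\cdots\Val(\kappa_g).
\]
Hence some $A_j(e)$ does not have the value $b_j$. We have found a witness for $\sW_w$, so $w\in L$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:promise}.} Combine Observation~\ref{obs:reduct} with Propositions~\ref{prop:upper} and~\ref{prop:lower}. \hfill$\square$

\section{Embedding Problems of Intermediate Complexity}\label{sect:emb}

In this section $L\in\UP$. Without a promise we have to decide every input, including those assembled from fragments of computation tables. We therefore require $\theta$ only on a set of \emph{active} tuples. Linear equations will ensure that a tuple is forced to be active only if it lies in an intact word structure, all of whose tuples are forced to be active as well.

\subsection{The Template}

We use the machine that starts in a state $q_0$ with $e$ in its registers, runs the checker, and halts. For a share $s$ and an empty share $s_0$, write $t_e(s,s_0)$ for the token $(q_0;s,s_0,\dots,s_0;e)$. For each $e\in D^r$ consider the following equations in unknowns $\psi(t)\in\F$ indexed by tokens.
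\begin{enumerate}
\item[(L1)] $\psi(\alpha)=\psi(\alpha')$ for a lifted step $(\alpha,\alpha')$.
\item[(L2)] $\psi(t)=0$ for a halting token $t$.
\item[(L3)] $\psi(t_e(s_0,s_0))=1$.
\item[(L4)] $\sum_{i=1}^4\psi(t_e(s_i,s_0))=\psi(t_e(s,s_0))$ for a push $s_1,\dots,s_4$ onto $s$.
\end{enumerate}
Apart from $e$, each equation is specified by one of finitely many schemes $\eta$ and by the tuple $\bar z$ of all elements involved. That $\bar z$ satisfies the premises of $\eta$ is a quantifier-free condition, positive in $H$.

A \emph{visible scaffold} carries, for every scheme $\eta$, an arbitrary further relation $G_\eta(e,\bar z)$. Let $\Sigma(e,H)$ be the system of those equations for $e$ whose premises hold with respect to $H$, and for which $G_\eta(e,\bar z)$ is true. This system grows with $H$.

\begin{definition}
A \emph{completion} of a visible scaffold adds relations for $\sigma$ on $D$, a set $\Act\subseteq D^r$, a linear order $\sqsubseteq$ on $D^r$, and bits $\psi_e(t)$ for all $e\in D^r$ and all tokens $t$, such that both of the following hold:
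\begin{itemize}
\item $\theta(e)$ holds for every $e\in\Act$,
\item for every $e\notin\Act$, the bits $\psi_e$ solve $\Sigma(e,H_e)$, where $H_e=\Act\cup\{e':e\sqsubseteq e'\}$.
\end{itemize}
\end{definition}

The order is a relation of arity $2r$, and the bits are given by one relation for each control state.

\begin{lemma}\label{lem:template}
There is a reduct $\sB$ such that $\Emb(\sB)$ is equivalent, under polynomial-time many-one reductions, to deciding whether a finite visible scaffold has a completion.
\end{lemma}

\begin{proof}
The class of completed finite scaffolds is defined by a universal sentence. To amalgamate two of them, apply Lemma~\ref{lem:amalg}, and extend the union of the two orders $\sqsubseteq$ to a linear order on all $r$-tuples of data. This is possible because the two orders agree on the tuples they share. The first condition of a completion concerns only tuples in $\Act$, and the second only tuples in some $G_\eta$. Each such tuple lies within one of the two given scaffolds, where the condition holds. So the class is admissible. Let $\sM^+$ be its limit.

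Let $\sM$ be the limit of all finite visible scaffolds. The relations of $\sM^{[1]}$ correspond to the quantifier-free types of $m_0$-tuples in visible scaffolds. Let $\sB$ be the structure on $M^+$ that has the same signature, and records the quantifier-free type of every $m_0$-tuple in the visible part of $\sM^+$. By Lemma~\ref{lem:flat}, it is a reduct.

A finite structure embeds into $\sB$ exactly if it embeds into $\sM^{[1]}$ and the visible scaffold that it generates has a completion. By Lemma~\ref{lem:flat}, we can test the first condition and compute this scaffold in polynomial time. In the other direction, replace a finite visible scaffold by the structure that records the types of its $m_0$-tuples.
\end{proof}

\subsection{Forced Tuples}

Let $\sS$ be a finite visible scaffold. Start with $Z=D^r$. As long as there is an $e\in Z$ for which $\Sigma(e,Z)$ has a solution, remove one such $e$ from $Z$. This takes polynomial time. We call the tuples of the final set $Z$ \emph{forced}.

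\begin{lemma}\label{lem:forced}
The scaffold $\sS$ has a completion if and only if $\sigma$ can be interpreted on $D$ so that $\theta$ holds on all forced tuples.
\end{lemma}

\begin{proof}
Consider a completion. Suppose that some forced tuple is not in $\Act$, and let $e$ be the $\sqsubseteq$-least such tuple. Then $Z\subseteq H_e$, so $\psi_e$ solves $\Sigma(e,Z)$. This contradicts the fact that $e$ was not removed. Hence $Z\subseteq\Act$, and $\theta$ holds on $Z$.

Conversely, given such an interpretation, put $\Act=Z$. Order the removed tuples by the time of their removal, and put the forced tuples last. For a removed tuple $e$, the set $H_e$ is then the current set at the time when $e$ was removed. So $\Sigma(e,H_e)$ has a solution.
\end{proof}

Fix a light coding of $\sS$, and let $U_{\sS}$ be the set of words that occur in $\Phi(s)$ for some share $s$. By Proposition~\ref{prop:phi}, this set is computable in polynomial time, and its words have length at most $\log_2|S|$.

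\begin{lemma}\label{lem:intact}
For every forced tuple $e$, some word in $U_{\sS}$ is accepted for $e$ with respect to $H=Z$.
\end{lemma}

\begin{proof}
Suppose not. For a configuration $\kappa$, let $f(\kappa)=0$ if the run from $\kappa$ halts, and $f(\kappa)=1$ otherwise. We claim that $\psi=f\circ\Phi$ solves $\Sigma(e,Z)$, which is a contradiction.

The function $f$ takes the same value at both ends of a step, so (L1) follows from Lemma~\ref{lem:lift}. Equation (L2) is clear. By assumption, $f$ is $1$ on every starting configuration for $e$ whose word lies in $U_{\sS}$. Hence $\psi(t_e(s,s_0))$ is the parity of the number of words in $\Phi(s)$. Equations (L3) and (L4) now follow from Items~1 and~2 of Proposition~\ref{prop:phi}.
\end{proof}

We are now ready to prove the second main result.

\paragraph{Proof of Theorem~\ref{thm:emb}.} By Lemma~\ref{lem:template}, it suffices to consider the problem of completing a finite visible scaffold.

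For the algorithm, compute $Z$. For each $e\in Z$, find by Lemma~\ref{lem:intact} a word $u_e\in U_{\sS}$ accepted for $e$. The structure $\sW(u_e)$ has at most $\log_2|S|$ elements, so exhaustive search finds its witness, if there is one, in quasi-polynomial time. Transfer this witness to the letters of $u_e$. Reject if one of the witnesses does not exist, or if two of them give different values to the same atom. Accept otherwise.

To see that this is correct, we use Lemma~\ref{lem:forced}. Suppose that some interpretation of $\sigma$ satisfies $\theta$ on $Z$. By Observation~\ref{obs:witness}, it induces a witness for every $\sW(u_e)$. Witnesses are unique, so these are the ones we found, and we accept. Conversely, if we accept, then the witnesses have a common extension to $D$. It satisfies $\theta$ on every $e\in Z$, since the entries of $e$ are letters of $u_e$.

For the reduction, let $w$ be an input and let $[n]$ be the domain of $\sW_w$. With $H=[n]^r$, the run on the word $12\cdots n$ halts for every $e\in[n]^r$. As in Proposition~\ref{prop:lower}, construct in time $2^{O(n)}$ a scaffold $\sS_w$ with a naming $\nu$ of all prefixes of the words occurring in these runs. Let $G_\eta(e,\bar z)$ hold exactly if $e\in[n]^r$.

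Let $e\in[n]^r$ and $H\supseteq[n]^r$, and suppose that $\psi$ solves $\Sigma(e,H)$. By (L3), (L4) and induction on the prefixes of $12\cdots n$, we have $\psi(\nu\kappa)=1$ for the starting configuration $\kappa$ of the run for $e$. By (L1) and Lemma~\ref{lem:lift}, this value is preserved along the run. By (L2) it is $0$ at the end, a contradiction.

Thus no tuple in $[n]^r$ is ever removed. All other tuples have empty systems, so $Z=[n]^r$. By Lemma~\ref{lem:forced}, the scaffold $\sS_w$ has a completion if and only if $\sW_w$ has a witness, that is, if and only if $w\in L$. \hfill$\square$

\paragraph{Proof of Corollary~\ref{cor:main}.} Choose $L$ in $\NP$, respectively in $\UP$, and $\delta_0>0$ with $L\notin\mathrm{DTIME}(2^{m^{\delta_0}})$. Given $c\ge1$, apply Theorem~\ref{thm:promise}, respectively Theorem~\ref{thm:emb}, with $\delta<\delta_0/c$. The resulting problem cannot be solved in time $2^{O(\log^cN)}$, since $L$ would then be decidable in time $2^{O(m^{c\delta})}$. In particular, it is not in P. It is solvable in quasi-polynomial time, so its NP-hardness would imply $\NP\subseteq\SUBEXP$.

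Solvability in time $2^{O(\log^cN)}$ is preserved under polynomial-time reductions. Each of our problems has this property for some $c$, and for each $c$ one of them does not. So they fall into infinitely many equivalence classes. \hfill$\square$

\section{Future Work}

We have shown that, under the assumptions of Corollary~\ref{cor:main}, reducts of finitely bounded homogeneous structures have no dichotomy for promise problems or for embedding problems. The main question is whether the same holds for the CSP. Neither of our algorithms has to find a scaffold: in one case its existence is promised, and in the other it is part of the input. Is there a reduct with a tractable CSP for which an analogue of Proposition~\ref{prop:phi} holds?

Our lists have logarithmic length, which is why we need more than $\mathrm{P}\neq\NP$. Is every problem in NP polynomial-time equivalent to a promise problem or an embedding problem over reducts? Can UP be replaced by NP in Theorem~\ref{thm:emb}?

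Finally, comparing two splits takes four leaves, so scaffolds are not binary. Do the two dichotomies hold over the finitely bounded homogeneous binary cores studied in~\cite{Wrona}?

\end{document}
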